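\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Exm}{Example}
\newtheorem{Rmk}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\subw}{\mathrm{subw}}
\newcommand{\adw}{\mathrm{adw}}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\heavy}{\mathrm{Heavy}}
\newcommand{\lw}{\underline{w}}
\newcommand{\uw}{\overline{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}

\title{The Cost of Codd's Theorem for Databases over Semirings}
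\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Codd's Theorem, recently extended to semirings by Badia, Kolaitis, and Noguera, turns every calculus query into an algebra expression. It does not say how large the intermediate relations of that expression have to be. We study this question for conjunctive queries on databases with $N$ tuples. Over bags, and over every semiring with monus in which $1,1+1,\ldots$ are distinct, one fixed expression with binary joins decides a query with intermediate relations of size at most $N^{\subw+\varepsilon}$, where $\subw$ is the submodular width. Over every other semiring with monus, each query with a cyclic core needs size $\Omega(N^2)$. Our main result is an unconditional lower bound that survives the addition of division, arbitrary aggregates, arithmetic, and recursion to the algebra. It gives the exact exponent for cycles, for chordal hypergraphs, and for every other query on which the conditional clique-embedding bound meets the submodular width, as well as for a query on which it does not. It also shows that a class of queries has plans of bounded exponent precisely when its cores have bounded submodular width, and that the extended algebra has no worst-case optimal join under key constraints.
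\end{abstract}

\section{Introduction}

\noindent{\bf Background and Motivation}~
Codd's Theorem~\cite{Codd} matters because it lets a system compile a declarative query into a procedural plan. Badia, Kolaitis, and Noguera~\cite{BKN} proved it for databases annotated in a semiring~\cite{GKT}, with difference interpreted by monus~\cite{GP} and with an added support operation. In particular, they proved it for bags, which are the data model of SQL. Their translation pads relations with powers of the active domain, so the plans it produces can be very expensive. This leaves open the question that a compiler faces: what is the cheapest plan for a given query, and does the answer depend on the semiring?

For ordinary relations there are partial answers. Leinders and Van den Bussche~\cite{LV} showed that an expression has either linear or at least quadratic intermediate results. Atserias, Grohe, and Marx~\cite{AGM} and Chen and Schneider~\cite{CS} analyzed plans without difference. These results do not cover an algebra that can count and subtract, and counting does change the picture. For instance, it makes division linear.

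Outside the algebra, a Boolean conjunctive query can be decided in time about $N^{\subw}$, where $\subw$ is Marx's submodular width~\cite{Marx,PANDA,Jaguar}. The known matching lower bounds are of two kinds. Some rest on hardness conjectures for the clique problem and are obtained through clique embeddings~\cite{FKZ,BG}. Others are unconditional but concern semiring circuits, which cannot subtract or compare~\cite{FKZ2}. We are not aware of earlier tight unconditional bounds, in terms of $N$, for the full algebra of bags.

\smallskip
\noindent{\bf Analysis of Choices}~
We measure a plan by the number of tuples in its largest intermediate relation. As in~\cite{LV}, an equijoin of two relations counts as one operation; otherwise every join would be charged for a Cartesian product. Joins of more than two relations are not primitive, since treating them so would hide the work that we want to measure.

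An upper bound is most informative in a weak language, and a lower bound in a strong one. Our upper bounds use \emph{plans}: expressions of the basic relational algebra of~\cite{BKN}, fixed before the data is seen. Our main lower bound holds for \emph{programs}, which may also group, aggregate, compute arbitrary functions of annotations, branch, and loop.

A program can compare domain elements only for equality. It cannot sort them, hash them, or create new ones. Some restriction of this kind is necessary for our bounds, because fast matrix multiplication detects a triangle in time $O(N^{1.41})$~\cite{AYZ}, whereas programs will need $\Omega(N^{3/2})$ rows.

\smallskip
\noindent{\bf Contributions}~
Say that a semiring \emph{counts} if $0,1,1+1,\ldots$ are distinct. For a hypergraph $H$ we define two widths $\lw(H)\le\uw(H)\le\subw(H)$. Let $Q$ be a Boolean conjunctive query that is a core, and let $H$ be its hypergraph. We prove the following.
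\begin{itemize}
\item Over a semiring that counts, a plan decides $Q$ at cost $N^{\uw(H)+\varepsilon}$ (Theorem~\ref{upper}).
\item Over any semiring, no program decides $Q$ with an exponent below $\lw(H)$ (Theorem~\ref{lower}).
\item Over a semiring that does not count, every plan for $Q$ has cost $\Omega(N^2)$ unless $H$ is acyclic (Theorem~\ref{quadratic}). Thus bags admit polynomially cheaper plans than sets, even for yes/no questions about sets.
\item The width $\lw(H)$ is at least the clique embedding power and at least the adaptive width. This gives exact exponents, such as $2-1/\lceil k/2\rceil$ for the $k$-cycle and $k/2$ for the $k$-clique, and an unconditional counterpart of Marx's dichotomy (Theorem~\ref{exact}). In the exact cases, division, aggregation, and recursion do not improve on the basic algebra of bags.
\item There is a join with keys that has at most $n^{23/6}$ answers on databases with $n$ elements, and for which every program needs $\Omega(n^4)$ rows (Theorem~\ref{keys}). Abo Khamis, Ngo, and Suciu~\cite[Section 8]{PANDA} asked whether some algorithm meets the entropic bound under such constraints. For programs the answer is no.
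\end{itemize}
We do not determine the exponent of every query: a gap between $\lw$ and $\uw$ may remain.

The upper bound builds on the heavy--light splitting of~\cite{AYZ,Marx,PANDA} and is closest to the Jaguar algorithm of Abo Khamis and Chen~\cite{Jaguar}. We add that all thresholds can be fixed in advance and tested by monus, and we add one further splitting rule. The lower bound uses the parity construction of Cai, F\"urer, and Immerman~\cite{CFI}, in the style of~\cite{ABD,Rob}, and the idea that bijections preserve aggregates~\cite{Hella,HLNW}. Its new ingredient is a family of \emph{local} translations that forces certain joins to be large. These translations need not extend to automorphisms of the database, which is what allows Theorem~\ref{keys} to pass the entropic bound.

\section{Semirings, Plans, and Programs}

\subsection{Semirings that Count}

Throughout, $\K=(K,+,\cdot,-,\mathsf{s},0,1)$ is a \emph{semiring with monus and support}~\cite{BKN}. This means that $(K,+,\cdot,0,1)$ is a commutative semiring with $0\ne1$; that the relation $a\preceq b$, defined by $\exists c\,(a+c=b)$, is a partial order; that $a-b$ is the least $c$ with $a\preceq b+c$; and that $\mathsf{s}(0)=0$ and $\mathsf{s}(a)=1$ for $a\ne0$. It follows that $a-b=0$ if and only if $a\preceq b$, and that a sum is $0$ only if all its terms are.

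\begin{Def}
Write $\underline n$ for the sum of $n$ copies of $1$. The semiring $\K$ \emph{counts} if the elements $\underline n$, $n\ge0$, are pairwise distinct.
\end{Def}

\begin{Exm}
The bag semiring $\mathbb N$ and the provenance semiring $\mathbb N[X]$ count. The Boolean, tropical, fuzzy, and \L ukasiewicz semirings do not.
\end{Exm}

\begin{Pro}\label{count}
If $\K$ counts, then $\underline m-\underline n\ne0$ if and only if $m>n$. If $\K$ does not count, then there is $p\ge1$ such that $\underline k\cdot a=\underline p\cdot a$ for all $k\ge p$ and $a\in K$.
\end{Pro}
\begin{proof}
If $m\le n$, then $\underline m\preceq\underline n$. If $m>n$ and $\underline m\preceq\underline n$, then $\underline m=\underline n$ by antisymmetry. This proves the first statement. If $\underline p=\underline q$ with $p<q$, then $\underline p\preceq\underline{p+1}\preceq\underline p$. Hence $\underline p=\underline{p+1}$, so $p\ge1$ and $\underline k=\underline p$ for all $k\ge p$.
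\end{proof}

\subsection{Plans and Programs}

Fix a countably infinite domain $D$. A \emph{$\K$-relation} is a function $D^k\to K$ with finite support, and a \emph{database} is a finite sequence of these. Its \emph{size} $N$ is the total number of tuples in the supports; we assume $N\ge1$.

The basic relational algebra of~\cite{BKN} has six operations. Union $\cup$, difference $\setminus$, and support $\supp$ apply $+$, $-$, and $\mathsf s$ tuple by tuple. The product $\times$ multiplies annotations, the projection $\pi$ adds them, and the selection $\sigma$ tests equalities and disequalities between columns. The further operation of \emph{division} is given by
\[
(R_1\div R_2)(a)=\mathsf s\Big(\sum_b R_1(a,b)\Big)\cdot\prod_{b:\,R_2(b)\ne0}R_1(a,b).
\]

\begin{Def}[Plan]
A \emph{plan} is an expression built from the six basic operations and \emph{joins}. A join is a single operation with value $\sigma_\theta(E_1\times E_2)$, where $\theta$ is a conjunction of equalities. The \emph{cost} of a plan on a database is the largest size of a support among the input relations and the values of its subexpressions.
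\end{Def}

For programs, fix a set of \emph{values} that contains $K$ and the integers and is closed under pairing. A \emph{table} of arity $k$ is a finite set of \emph{rows} $(t,x)$, where $t\in D^k$ and $x$ is a value. A $\K$-relation $R$ is stored as the table $\{(t,R(t)):R(t)\ne0\}$.

\begin{Def}[Program]
A \emph{program} starts with the input tables and the constant table $\{(\langle\rangle,0)\}$. Each step creates a new table from earlier ones in one of three ways.
\begin{itemize}
\item {\bf Union} of two tables of the same arity.
\item {\bf Join} of $X_1$ and $X_2$ by a partial function $f$. Rows $(t_1,x_1)\in X_1$ and $(t_2,x_2)\in X_2$ yield the row $(t_1t_2,f(\approx,x_1,x_2))$ whenever this is defined. Here $\approx$ records which entries of $t_1t_2$ are equal.
\item {\bf Grouping} of $X$ by a list $\iota$ of columns, a function $g$, and a partial function $f$. The rows $(t,x)$ of $X$ are partitioned according to $(t[\iota],g(x))$. Each class yields the row $(t[\iota],f(\mu))$ whenever this is defined, where $\mu$ is the multiset of values in the class.
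\end{itemize}
The next step, the decision to halt, and the answer are arbitrary functions of the previous steps and of the contents of the $0$-ary tables created so far. The program must halt on every database. Its \emph{cost} on a database is the largest number of rows in any of its tables.
\end{Def}

Neither the number of steps nor the arity of the tables is bounded, and the functions need not be computable. A program can test a table for emptiness by grouping it on the empty list, so it can run fixed-point loops.

\begin{Pro}\label{sim}
Every plan, even one that uses division, is simulated by a program of at most twice the cost.
\end{Pro}
\begin{proof}
Products and joins are joins that multiply the values and reject $0$. Selection, support, and the tagging of values are joins with the constant table. Projection is a grouping. For union and difference, tag the two operands, take their union, and group by all columns. For $R_1\div R_2$, first count the rows of $R_2$, say $r$. If $r=0$, return the support of a projection of $R_1$. Otherwise, join $R_1$ with $R_2$ on $b$, keeping the values of $R_1$, and group by $a$. Return the product of a group if the group has $r$ rows and the product is not $0$.
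\end{proof}

\subsection{Conjunctive Queries and Their Widths}

A \emph{query} is a sentence $Q=\exists\bar y\,\bigwedge_\alpha\alpha$, where the $\alpha$ are distinct relational atoms of positive arity, without constants. Let $V$ be its set of variables. Its \emph{hypergraph} $H$ has the variable sets of the atoms as its edges. Its \emph{primal graph} $\Gamma$ links two distinct variables if they share an atom.

A \emph{solution} is a map $V\to D$ that sends each atom into the support of its relation. A plan or program \emph{decides} $Q$ if it returns $1$ when a solution exists and $0$ otherwise. The \emph{value} of $Q$ is the sum, over all solutions, of the product of the annotations of the atoms. The query is a \emph{core} if all its endomorphisms are automorphisms. For the purpose of deciding, every query is equivalent to a core, and a query without repeated relation symbols is a core.

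\begin{Def}
The \emph{plan exponent} of $Q$ over $\K$ is the infimum of the numbers $c$ such that some plan decides $Q$ at cost $O(N^c)$. The \emph{program exponent} is defined in the same way with programs.
\end{Def}

A \emph{tree decomposition} of $H$ labels the nodes of a tree with \emph{bags} of variables, so that each edge lies in a bag and each variable occupies a subtree. The hypergraph is \emph{acyclic} if it has a tree decomposition whose bags are subsets of edges. A \emph{bramble} is a non-empty family of non-empty sets of variables such that each member, and the union of any two members, is connected in $\Gamma$. Every tree decomposition has a bag that meets all members of a given bramble~\cite{ST}. A bramble \emph{evades} a family $\cS$ if every set in $\cS$ is disjoint from some member of the bramble.

A \emph{polymatroid} is a monotone submodular function $h\colon2^V\to\mathbb R$ with $h(\emptyset)=0$. It is \emph{edge-dominated} if $h(e)\le1$ for every edge $e$. Let $w(h)$ be the minimum, over tree decompositions, of the largest value of $h$ on a bag. The \emph{submodular width} $\subw(H)$ is the supremum of $w(h)$ over edge-dominated polymatroids. The \emph{adaptive width} $\adw(H)$ is the supremum over the modular ones. An \emph{entropy function} maps each subset of a finite family of finitely valued random variables to its joint entropy. A function is \emph{almost entropic} if it is a limit of positive multiples of entropy functions.

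\begin{Def}[Local widths]\label{widths}
Given $c>1$ and an edge-dominated polymatroid $h$, call $S\subseteq V$ \emph{small} if $h(S)<c$.

The \emph{upper width} $\uw(H)$ is the supremum of the $c$ for which some $h$ satisfies:
\begin{itemize}
\item[(U1)] no tree decomposition of $H$ has only small bags;
\item[(U2)] for every small $S$, the restriction of $h$ to the subsets of $S$ is almost entropic.
\end{itemize}
The \emph{lower width} $\lw(H)$ is the supremum of the $c$ for which some $h$ satisfies:
\begin{itemize}
\item[(L1)] some bramble evades the family of small sets;
\item[(L2)] there are a finite field $\F$, an integer $d\ge1$, finite-dimensional $\F$-spaces $W_v$ for $v\in V$, and subspaces $W_S\subseteq\prod_{v\in S}W_v$ for the small sets $S$, such that $\dim W_S=d\,h(S)$ and $W_S$ projects onto $W_T$ whenever $T\subseteq S$.
\end{itemize}
Each width is taken to be $1$ if no $c>1$ qualifies.
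\end{Def}

Condition (L1) implies (U1), and the uniform distribution on $W_S$ shows that (L2) implies (U2). Also, (U1) says that $w(h)\ge c$. Therefore
\[
1\le\lw(H)\le\uw(H)\le\subw(H).
\]

\begin{Rmk}
Linear and entropic widths, in which $h$ must be representable on all of $V$, are studied in~\cite{PANDA,FKZ2,LMS}. Conditions (U2) and (L2) ask for a representation only on the sets that a cheap plan can afford to inspect.
\end{Rmk}

\section{Upper Bounds for Relational Algebra with Monus and Support}

In this section $\K$ counts.

\subsection{Comparing Degrees}

A \emph{view on $S\subseteq V$} is a plan whose columns are named by $S$ and whose annotations are always $0$ or $1$. We identify a view with its support. We write $\bowtie$ for the natural join, which is a join followed by a projection that drops the duplicate columns. If $X$ is a view on $S$ and $Y$ is a view on a subset of $S$, then $X\rhd Y:=X\setminus(X\bowtie Y)$ is the view of the tuples of $X$ that do not project into $Y$. For an atom $\alpha$, a selection and a projection give a plan $R_\alpha$ that returns the annotation of $\alpha$ as a function of its variables.

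Let $\nu$ be the union of the plans $\pi_\emptyset(\supp(R))$ over all relation symbols $R$. Its value is $\underline N$. For a view $X$ on $S$, a set $T\subseteq S$, and a positive rational $\theta=j/m$, put
\[
\heavy(X,T,\theta)=\supp\Big((\pi_TX)^m\setminus\big(\supp(\pi_TX)\times\nu^j\big)\Big),
\]
where powers denote repeated natural joins of a plan with itself.

\begin{Pro}\label{heavy}
The view $Y=\heavy(X,T,\theta)$ consists of the tuples on $T$ that have more than $N^\theta$ extensions in $X$. Its cost is at most the maximum of $N$ and the cost of $X$. If $Y$ is non-empty, then $|Y|<|X|/N^\theta$.
\end{Pro}
\begin{proof}
A tuple with $k\ge1$ extensions receives the annotation $\mathsf s(\underline{k^m}-\underline{N^j})$. By Proposition~\ref{count}, this is $1$ exactly when $k>N^\theta$. The other two statements follow directly.
\end{proof}

\begin{Exm}\label{triangle}
Consider the triangle query with atoms $R_1(x,y)$, $R_2(y,z)$, $R_3(x,z)$. Let $X_i=\supp(R_i)$ and $Y=\heavy(X_2,\{y\},1/2)$. Every solution lies in $X_1\bowtie(X_2\rhd Y)$ or in $X_3\times Y$, and each of these views has at most $N^{3/2}$ tuples. Joining them with the remaining atoms decides the query at cost $O(N^{3/2})$.
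\end{Exm}

\subsection{A Fixed Plan for Every Query}

\begin{Thm}\label{upper}
Let $\K$ count, and let $Q$ be a query with hypergraph $H$. For every $\varepsilon>0$, there is a plan that decides $Q$ at cost at most $N^{\uw(H)+\varepsilon}$ on every database.
\end{Thm}

\begin{proof}
Choose a rational $\beta$ with $\uw(H)<\beta\le\uw(H)+\varepsilon$, so that $\beta>1$. Let $\delta=1/m$, where $m$ is a multiple of the denominator of $\beta$ that will be fixed below. We construct a finite tree that does not depend on the database. Each node carries:
\begin{itemize}
\item a \emph{level function} $\ell\colon2^V\to\{0,\delta,2\delta,\ldots,\beta\}$;
\item for each $S$ with $\ell(S)<\beta$, a view $X_S$ on $S$ of cost at most $N^\beta$, with $|X_S|\le N^{\ell(S)}$ on every database.
\end{itemize}
A node \emph{covers} a solution $f$ if $f|_S\in X_S$ for each of its views.

At the root, $\ell(\emptyset)=0$ and $X_\emptyset=\supp(\nu)$. For each edge $e$, we set $\ell(e)=1$ and $X_e=\supp(R_\alpha)$, where $\alpha$ is an atom with variable set $e$. All other levels are $\beta$. The root covers every solution.

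A node is expanded by the first of the following rules that applies. Each child differs from its parent in the level and the view of one set only.

\smallskip
\noindent{\bf Rule 1:} \emph{$T\subset S$ and $\ell(T)>\ell(S)$.} There is one child. It gives $T$ the level $\ell(S)$ and the view $\supp(\pi_TX_S)$.

\smallskip
\noindent{\bf Rule 2:} \emph{$\ell(S\cup T)+\ell(S\cap T)\ge\ell(S)+\ell(T)+2\delta$.} Since Rule 1 does not apply, $\ell$ is monotone, and the inequality then forces $\ell(S),\ell(T)<\beta$. Put
\[
\theta=\ell(T)-\ell(S\cap T)+\delta,\qquad Y=\heavy(X_T,S\cap T,\theta).
\]
By Proposition~\ref{heavy}, either $Y$ is empty or $|Y|<N^{\ell(S\cap T)-\delta}$. The first child gives $S\cap T$ the level $\ell(S\cap T)-\delta$ and the view $Y$. This child is omitted if $\ell(S\cap T)=0$, because $Y$ is then always empty. The second child gives $S\cup T$ the view $X_S\bowtie(X_T\rhd Y)$ and the level $\ell(S)+\theta$, which is at most $\ell(S\cup T)-\delta$. The size bound holds because each tuple of $X_S$ has at most $N^\theta$ partners.

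\smallskip
\noindent{\bf Rule 3:} \emph{$\ell(S)<\beta$, and no positive multiple of an entropy function on $S$ is within $2\delta$ of $\ell$ on all subsets of $S$.} The zero function is an entropy function, so $\ell(S)>2\delta$. For each $T\subsetneq S$, put
\[
Y_T=\heavy(X_S,T,\ell(S)-\ell(T)+\delta).
\]
As in Rule 2, one child gives $T$ the level $\ell(T)-\delta$ and the view $Y_T$, unless $\ell(T)=0$, in which case $Y_T$ is always empty. A last child gives $S$ the level $\ell(S)-\delta$ and the view $X'$, which consists of the tuples of $X_S$ whose projection on every $T\subsetneq S$ lies in $X_T$ but not in $Y_T$.

We must check that $|X'|\le N^{\ell(S)-\delta}$. Suppose that this fails on some database. Then $N\ge2$. Let $\eta$ be the entropy function, to base $N$, of a uniformly random tuple of $X'$. We have $\ell(S)-\delta<\eta(S)\le\ell(S)$. For $T\subsetneq S$, the projection on $T$ lies in $X_T$, so $\eta(T)\le\ell(T)$. Each value of this projection has probability at most
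\[
N^{\ell(S)-\ell(T)+\delta}\big/N^{\ell(S)-\delta}=N^{2\delta-\ell(T)},
\]
so $\eta(T)\ge\ell(T)-2\delta$. This contradicts the premise of the rule.

\smallskip
Under each rule, a solution covered by a node is covered by one of its children. Each child lowers $\sum_S\ell(S)$ by at least $\delta$. Hence the tree is finite, and every solution is covered by a leaf.

\smallskip
\noindent{\bf Claim:} For all sufficiently large $m$, every leaf admits a tree decomposition whose bags have level less than $\beta$.

\smallskip
Suppose not, and take level functions $\ell_m$ of offending leaves for infinitely many $m$. Passing to a subsequence, assume that they converge to some $h$. No rule applies at a leaf. So $\ell_m$ is monotone, is submodular up to $\delta$, vanishes on $\emptyset$, and is at most $1$ on edges. Hence $h$ is an edge-dominated polymatroid. For large $m$, every $S$ with $h(S)<\beta$ has $\ell_m(S)<\beta$. It follows that $h$ satisfies (U1) with $c=\beta$. Since Rule 3 does not apply, $h$ also satisfies (U2). This contradicts $\beta>\uw(H)$ and proves the claim.

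\smallskip
Fix such an $m$, and a rooted tree decomposition as in the claim for each leaf. At a leaf we perform the following pass, after Yannakakis~\cite{Yan}. Join each $\supp(R_\alpha)$ into the view of one bag that contains the variables of $\alpha$. Then, from the bottom up, project the relation of each bag onto the variables it shares with its parent, and join the result into the relation of the parent. Finally, apply $\pi_\emptyset$ at the root.

No support in this pass is larger than $N$ or than the view of a bag. By distributivity, the result is $\underline k$, where $k$ is the number of solutions that lie in the views of all bags. Thus it is non-zero if the leaf covers a solution, and it is zero if there is no solution. The support of the union of these results, over all leaves, is the required plan.
\end{proof}

\begin{Rmk}
Rule 3 is not effective as stated. Without it, the same proof gives cost $N^{\subw(H)+\varepsilon}$, and the plan can be found by trying the values of $m$ in turn.
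\end{Rmk}

The construction also computes multiplicities. Following~\cite{FAQ}, define $\#\subw(H)$ like $\subw(H)$, but require submodularity only for pairs $S,T$ whose intersection lies in an edge.

\begin{Pro}\label{mult}
If $\K$ counts, then for every query $Q$ and every $\varepsilon>0$, some plan computes the value of $Q$ at cost at most $N^{\#\subw(H)+\varepsilon}$.
\end{Pro}
\begin{proof}
Take $\beta$ just above $\#\subw(H)$. Drop Rule 3, and apply Rule 2 only when $S\cap T$ lies in an edge. The claim above is proved as before, with the limit $h$ now submodular on the required pairs.

Let each node also carry its own copies of the plans $R_\alpha$. In Rule 2, choose an atom $\alpha$ whose variables include $S\cap T$. Replace $R_\alpha$ by $R_\alpha\bowtie Y$ in the first child, and by $R_\alpha\bowtie(\supp(R_\alpha)\rhd Y)$ in the second. Then the solutions of the relations $R_\alpha$ at a node are covered by that node and are partitioned among its children. At each leaf, perform the pass with $R_\alpha$ in place of $\supp(R_\alpha)$. The union of the results is the value of $Q$.
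\end{proof}

\section{Lower Bounds for Relational Algebra with Aggregation and Recursion}

In this section $\K$ is arbitrary, and $Q$ is a query with variables $V$, hypergraph $H$, and primal graph $\Gamma$.

\subsection{Shift Systems}

\begin{Def}[Shift system]
Let $\cS$ be a family of subsets of $V$ that contains all edges of $H$ and is closed under subsets. A \emph{shift system on $\cS$} consists of finite abelian groups $G_v$ for $v\in V$ and, writing $G_S=\prod_{v\in S}G_v$, of the following data.
\begin{itemize}
\item For each $S\in\cS$, a subgroup $W_S\subseteq G_S$ and a non-empty set $L_S\subseteq G_S$ with $L_S+W_S=L_S$. Whenever $T\subseteq S$, restriction must map $W_S$ onto $W_T$ and $L_S$ onto $L_T$.
\item For each edge $e$, sets $I_e,J_e\subseteq G_e$ such that $I_e+\lambda=J_e$ for all $\lambda\in L_e$.
\end{itemize}
\end{Def}

A shift system determines two databases $\bI$ and $\bJ$. We regard the pairs $(v,a)$ with $a\in G_v$ as elements of $D$, and call $v$ the \emph{colour} of $(v,a)$. For each atom $R(y_1,\ldots,y_r)$, with variable set $e$, and each $a\in I_e$, the database $\bI$ has the tuple $((y_1,a_{y_1}),\ldots,(y_r,a_{y_r}))$ in $R$, with annotation $1$. The database $\bJ$ is defined in the same way from the sets $J_e$.

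For a tuple $t$ of such elements, $\col(t)$ is the set of its colours. If $\lambda\in G_S$ and $\col(t)\subseteq S$, then $t+\lambda$ is obtained by replacing each entry $(v,a)$ by $(v,a+\lambda_v)$. This preserves the colours of the entries and the equalities between them.

\begin{Lem}[Transfer Lemma]\label{transfer}
Suppose that a program gives different answers on $\bI$ and $\bJ$. Then, in its run on $\bI$, some join combines two rows with colour sets $S,T\in\cS$ such that $S\cup T\notin\cS$, and the result of this join has at least
\[
|W_S|\,|W_T|\,/\,|W_{S\cap T}|
\]
rows.
\end{Lem}

\begin{proof}
Call two tables $X,X'$ \emph{matched} if all their rows have colour sets in $\cS$ and
\[
(t,x)\in X\iff(t+\lambda,x)\in X'
\]
for every tuple $t$ with $\col(t)\in\cS$, every value $x$, and every $\lambda\in L_{\col(t)}$.

The input tables of the two runs are matched, because the sequence of colours of a tuple in a relation determines the atom it comes from, and $I_e+\lambda=J_e$. The constant table is matched with itself. Matched $0$-ary tables are equal. So, as long as all corresponding tables are matched, the two runs take the same steps. Since the answers differ, there is a first step whose results are not matched. We examine the three kinds of step, applied to matched operands.

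\emph{Union} clearly gives matched results.

\emph{Grouping} also does. The colour sets of the resulting rows are subsets of members of $\cS$. Fix a tuple $s$ with $\col(s)\in\cS$, and fix $\lambda\in L_{\col(s)}$. Consider a sequence $\kappa$ of colours whose set of entries $U$ lies in $\cS$ and for which $\kappa[\iota]$ is the colour sequence of $s$. Extend $\lambda$ to some $\lambda'\in L_U$. Then $(t,x)\mapsto(t+\lambda',x)$ is a bijection from the rows of $X$ with colours $\kappa$ and $t[\iota]=s$ onto the rows of $X'$ with colours $\kappa$ and $t[\iota]=s+\lambda$. Taking all $\kappa$ together, the rows of $X$ above $s$ and the rows of $X'$ above $s+\lambda$ carry the same multiset of values. Hence they yield the same values.

So the step is a \emph{join}, of $X_1,X_2$ on $\bI$ and of $X_1',X_2'$ on $\bJ$. If $t=t_1t_2$ has $\col(t)\in\cS$ and $\lambda\in L_{\col(t)}$, then $\lambda$ restricts to members of $L_{\col(t_1)}$ and $L_{\col(t_2)}$. Thus the displayed equivalence holds for the results. Consequently, in one of the two runs, the join combines rows $(t_1,x_1)$ and $(t_2,x_2)$ with colour sets $S,T\in\cS$ such that $S\cup T\notin\cS$.

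We may assume that this happens on $\bI$. Indeed, suppose that it happens on $\bJ$. Choose members of $L_S$ and $L_T$ that agree on $S\cap T$, and glue them to an element $\lambda\in G_{S\cup T}$. Then $(t_1-\lambda,x_1)\in X_1$ and $(t_2-\lambda,x_2)\in X_2$, and these rows are combined on $\bI$.

It remains to count. Let $\omega\in W_S$ and $\lambda\in L_S$. Since $\omega+\lambda\in L_S$, we have $(t_1+\omega+\lambda,x_1)\in X_1'$, and therefore $(t_1+\omega,x_1)\in X_1$. The same holds for $t_2$ and $W_T$. So the join has a row with tuple $t_1t_2+\omega$ for every $\omega\in G_{S\cup T}$ with $\omega|_S\in W_S$ and $\omega|_T\in W_T$. These tuples are distinct, because every colour of $S\cup T$ occurs in $t_1t_2$. Both $W_S$ and $W_T$ map onto $W_{S\cap T}$, so there are $|W_S||W_T|/|W_{S\cap T}|$ such $\omega$.
\end{proof}

\subsection{Programs Cannot Beat the Lower Width}

\begin{Lem}\label{twist}
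Let $\cS$ be as above, and let $\cB$ be a bramble that evades $\cS$. Let $W_v$, $v\in V$, be finite abelian groups, and let $W_S\subseteq\prod_{v\in S}W_v$, $S\in\cS$, be subgroups such that $W_S$ projects onto $W_T$ for $T\subseteq S$. Then there is a shift system on $\cS$, with copies of these groups as its subgroups, such that:
\begin{enumerate}
\item $|W_e|\le|I_e|\le2^{|V|^2}|W_e|$ for every edge $e$;
\item $Q$ has strictly more solutions in $\bI$ than in $\bJ$;
\item if $Q$ is a core, then it has no solution in $\bJ$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $Z_v$ be the group of sets of edges of $\Gamma$ incident with $v$, under symmetric difference $\triangle$. Put $G_v=W_v\times Z_v$, and identify $W_S$ with the subgroup of $G_S$ whose $Z$-components are empty. Fix a vertex $u_0$ in some member of $\cB$.

For an edge $e$ of $H$, consider the elements $(\omega,(z_v)_{v\in e})$ of $G_e$ such that $\omega\in W_e$ and such that $uv\in z_u\Leftrightarrow uv\in z_v$ for all distinct $u,v\in e$. Let $I_e$ consist of those in which every $|z_v|$ is even. Let $J_e$ consist of those in which $|z_v|$ is odd exactly when $v=u_0$. Then $I_e$ is a subgroup satisfying (1), and $J_e$ is either empty or a coset of $I_e$.

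Call a set $M$ of edges of $\Gamma$ \emph{admissible for $S$} if its set of vertices of odd degree is $\{u_0\}\triangle\{u\}$, for some $u$ in a member of $\cB$ that is disjoint from $S$. Let $M_v$ be the set of edges of $M$ incident with $v$, and put
\[
L_S=\{(\omega,(M_v)_{v\in S}):\omega\in W_S\text{ and $M$ is admissible for }S\}.
\]
The empty set is admissible for $\emptyset$, and a set that is admissible for $S$ is admissible for every subset of $S$.

Conversely, let $T\subseteq S\in\cS$, and let $M$ be admissible for $T$, as witnessed by $u\in C\in\cB$. Choose $C'\in\cB$ disjoint from $S$, and choose $u'\in C'$. The set $C\cup C'$ is connected and disjoint from $T$, so it contains a path from $u$ to $u'$. Let $P$ be the set of edges of this path. Then $M\triangle P$ is admissible for $S$, and $(M\triangle P)_v=M_v$ for all $v\in T$. This shows that each $L_S$ is non-empty and restricts onto $L_T$. Clearly $L_S+W_S=L_S$.

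If $M$ is admissible for an edge $e$, then its witness $u$ is not in $e$. So for $v\in e$, the size of $M_v$ is odd exactly when $v=u_0$. Hence $L_e\subseteq J_e$, and $I_e+\lambda=J_e$ for all $\lambda\in L_e$. We have obtained a shift system.

Composing a solution in $\bI$ or $\bJ$ with the colour map gives an endomorphism $\rho$ of $Q$. For fixed $\rho$, the solutions in $\bI$ form a subgroup of $\prod_{v}G_{\rho(v)}$, and the solutions in $\bJ$ form a coset of this subgroup or the empty set. When $\rho$ is the identity, there is no solution in $\bJ$. Indeed, in such a solution each edge $uv$ of $\Gamma$ would lie in both or neither of $z_u$ and $z_v$, so $\sum_v|z_v|$ would be even. But exactly one of its terms is odd. This proves (2).

If $Q$ is a core, then $\rho$ is an automorphism. Composing a solution with $\rho^{-1}$ gives a solution whose endomorphism is the identity. This proves (3).
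\end{proof}

\begin{Thm}\label{lower}
Let $Q$ be a query with hypergraph $H$, and let $c>1$ and $h$ satisfy (L1) and (L2). Suppose that either
\begin{enumerate}
\item $Q$ is a core and a program decides $Q$, or
\item $\K$ counts and a program computes the value of $Q$.
\end{enumerate}
Then the program has cost $\Omega(N^c)$ on an infinite family of databases with annotations in $\{0,1\}$. In particular, the program exponent and the plan exponent of a core are at least $\lw(H)$.
\end{Thm}

\begin{proof}
Let $\cS$ be the family of small sets. It is closed under subsets, and it contains all edges because $c>1$. For $m\ge1$, replace each space in (L2) by its $m$-th power, and put $n=|\F|^{dm}$. Then $|W_S|=n^{h(S)}$ for $S\in\cS$.

Apply Lemma~\ref{twist}. Since $h$ is edge-dominated, $\bI$ has size $N=O(n)$. Since $V$ is not small, $h$ is positive on some edge, so $N$ tends to infinity with $m$. In both cases the program gives different answers on $\bI$ and $\bJ$. By Lemma~\ref{transfer}, there are small sets $S,T$, whose union is not small, such that the cost on $\bI$ is at least
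\[
n^{h(S)+h(T)-h(S\cap T)}\ \ge\ n^{h(S\cup T)}\ \ge\ n^c.
\]
The last statement follows from Proposition~\ref{sim} and from the fact that the input tables already force an exponent of at least $1$.
\end{proof}

\subsection{Semirings that Do Not Count}

An acyclic query has a plan of linear cost over every semiring, by the pass used in the proof of Theorem~\ref{upper}. Without counting, no other core has a subquadratic plan. For the Boolean semiring, the gap between linear and quadratic cost is due to Leinders and Van den Bussche~\cite{LV}.

\begin{Thm}\label{quadratic}
Suppose that $\K$ does not count, and let $Q$ be a core whose hypergraph is not acyclic. Every plan that decides $Q$ has cost $\Omega(N^2)$ on an infinite family of databases.
\end{Thm}

\begin{proof}
Let $\cS$ consist of the subsets of the edges of $H$. By~\cite{BFMY}, the graph $\Gamma$ has a clique that lies in no edge of $H$, or it has a chordless cycle of length at least $4$. In the first case, the singletons of the clique form a bramble that evades $\cS$. In the second case, so do three arcs that partition the cycle, because an edge of $H$ contains at most two vertices of the cycle.

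Let $\mathbf n$ assign a positive integer $n_{uv}$ to each unordered pair of distinct variables. Put $W_v=\prod_{u\ne v}\mathbb Z/n_{uv}$. Let $W_S$ consist of the tuples in which $u$ and $v$ have the same $uv$-coordinate, for all distinct $u,v\in S$. Lemma~\ref{twist} gives databases $\bI(\mathbf n)$ and $\bJ(\mathbf n)$.

The \emph{type} of a tuple records the colours and $Z$-components of its entries. For each pair $uv$, it also records the equalities among the $uv$-coordinates of the entries of colour $u$ or $v$. Let $E$ be a plan that decides $Q$. Let $p$ be as in Proposition~\ref{count}, and let $m$ be $p$ plus the largest arity of a subexpression of $E$.

\smallskip
\noindent{\bf Claim:} If all $n_{uv}\ge m$, then the annotation that a subexpression of $E$ gives to a tuple on $\bI(\mathbf n)$ depends only on the type of the tuple, and not on $\mathbf n$.

\smallskip
The proof is by induction on the subexpression. Types determine membership in the input relations, equalities between entries, and the types of subtuples. So only projection needs an argument. Group the extensions of a tuple by their type. A type that is incompatible with the tuple has no extensions. A compatible type has exactly one extension if it calls for no new coordinate value, and at least $p$ extensions otherwise. By Proposition~\ref{count}, the contribution of each type to the sum is therefore determined. This proves the claim.

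\smallskip
First let all $n_{uv}$ equal $m$, and apply Lemma~\ref{transfer} to the program that simulates $E$. Joins with the constant table create no new colour sets. So some join or product in $E$ gives a non-zero annotation to a tuple $t_1t_2$, where $S=\col(t_1)$ and $T=\col(t_2)$ lie in $\cS$ but their union does not. Choose $u\in S\setminus T$ and $v\in T\setminus S$.

Now raise $n_{uv}$ to any $n\ge m$, leaving the other parameters unchanged. The new database has size $\Theta(n)$, since an element of $W_e$ has at most one $uv$-coordinate value. By the claim, the same subexpression is non-zero on a tuple of the same type, which we again call $t_1t_2$. Add $i\in\mathbb Z/n$ to the $uv$-coordinate of every entry of colour $u$, and add $j\in\mathbb Z/n$ to that of every entry of colour $v$. Since $t_1$ has no entry of colour $v$ and $t_2$ has none of colour $u$, the types of $t_1$ and of $t_2$ are unchanged. So are the equalities between entries. Hence the subexpression is non-zero on $n^2$ tuples.
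\end{proof}

\section{Optimal Plans and the Entropic Bound}

\subsection{Exact Exponents}

A \emph{clique embedding} is a sequence $C_1,\ldots,C_k$ of sets that form a bramble. Its \emph{depth} $d$ is the largest number of indices $i$ such that $C_i$ meets one edge of $H$. The \emph{clique embedding power} $\emb(H)$ is the supremum of $k/d$ over all clique embeddings~\cite{FKZ}. Assuming the combinatorial $k$-clique conjecture, it bounds from below the exponent of combinatorial algorithms for queries without repeated relation symbols. For programs, no conjecture is needed.

We use three published facts. Fan, Koutris, and Zhao~\cite{FKZ} proved that $\emb(H)=\subw(H)$ for cycles and for chordal hypergraphs. Marx~\cite{Marx} proved that a class of hypergraphs has bounded adaptive width if and only if it has bounded submodular width. Seymour and Thomas~\cite{ST} proved that a graph of treewidth $k$ has a bramble whose members cannot all be met by $k$ vertices.

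\begin{Thm}\label{exact}
Let $\K$ count.
\begin{enumerate}
\item Every hypergraph satisfies $\lw(H)\ge\max(\emb(H),\adw(H))$.
\item If $Q$ is a core with $\emb(H)=\subw(H)$, then its plan exponent and its program exponent both equal $\subw(H)$. This applies to cycles and to chordal hypergraphs. In particular, the exponent is $2-1/\lceil k/2\rceil$ for the $k$-cycle, $k/2$ for the $k$-clique, and $k/(k-1)$ when the edges are all $(k-1)$-subsets of a $k$-set $(k\ge3)$.
\item For a class of cores, the following are equivalent: the plan exponents are bounded; the program exponents are bounded; the submodular widths are bounded.
\end{enumerate}
\end{Thm}

\begin{proof}
Take a clique embedding with $c=k/d>1$, and let $h(S)=|\{i:C_i\cap S\ne\emptyset\}|/d$. This is an edge-dominated polymatroid. Every small set misses some $C_i$, which gives (L1). For (L2), let $W_v=\F_2^{\{i\,:\,v\in C_i\}}$, and let $W_S$ be the image of $\F_2^k$ in $\prod_{v\in S}W_v$ under the coordinate projections. Thus $\lw(H)\ge\emb(H)$.

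Next, let $h$ be modular and edge-dominated, with $c=w(h)>1$. Since $w$ is continuous, it suffices to treat the case $h(\{v\})=k_v/d$ with positive integers $k_v$ and $d$. The spaces $W_v=\F_2^{k_v}$ and their full products give (L2).

For (L1), form a graph $\Gamma'$ by replacing each vertex $v$ of $\Gamma$ with a clique of $k_v$ copies, copies of adjacent vertices being adjacent. Given a tree decomposition of $\Gamma'$, put $v$ in a bag if all its copies are there. This yields a tree decomposition of $H$, because every clique of $\Gamma'$ lies in a bag and a non-empty intersection of subtrees is a subtree. Hence $\Gamma'$ has treewidth at least $dc-1$, and so it has a bramble whose members cannot all be met by fewer than $dc$ vertices. The image of this bramble in $\Gamma$ is a bramble. It evades the small sets, since a small set has fewer than $dc$ copies in total. This proves (1).

By Theorems~\ref{upper} and~\ref{lower} and Proposition~\ref{sim}, both exponents of a core lie between $\lw(H)$ and $\subw(H)$. Statements (2) and (3) now follow from (1) and the facts quoted above.
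\end{proof}

Bringmann and Gorbachev~\cite{BG} obtained tight bounds from clique embeddings for the graphs of submodular width below $2$, so part (2) covers these as well. For the triangle, Example~\ref{triangle} and Theorem~\ref{lower} give the optimal cost over bags as $\Theta(N^{3/2})$, with no $\varepsilon$. By Theorem~\ref{quadratic}, plans over the Boolean or the tropical semiring need $\Omega(N^2)$.

The lower width can be strictly larger than the clique embedding power.

\begin{Exm}
Let $H$ have the edges $Y=\{y_1,y_2,y_3\}$, $Z=\{z_1,z_2,z_3\}$, and $\{y_i,z_i\}$ for $i=1,2,3$. It is shown in~\cite{FKZ} that $\emb(H)<\subw(H)=2$. Put
\[
h(S)=\tfrac12\min(|S\cap Y|,2)+\tfrac12\min(|S\cap Z|,2),\qquad c=2.
\]
The projections of the solution space of $y_1+y_2+y_3=z_1+z_2+z_3=0$ over $\F_2$ give (L2), with $d=2$. The two-element subsets of $Y$ and of $Z$ together form a bramble. A small set has at most one element in $Y$ or at most one in $Z$, so (L1) holds. Thus every program that decides a core with this hypergraph has cost $\Omega(N^2)$, which is optimal.
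\end{Exm}

\subsection{No Worst-Case Optimal Join under Keys}

A join algorithm is \emph{worst-case optimal} if its running time is bounded, up to polylogarithmic factors, by the input size plus the largest output that the constraints allow. Under keys and bounds on the sizes of columns, this largest output is given asymptotically by the entropic bound~\cite{PANDA}. The following query is modelled on the V\'amos matroid. The Zhang--Yeung inequality was used in~\cite{PANDA} to separate the entropic bound from the polymatroid bound; here it separates the entropic bound from the cost of programs.

Take nine variables, namely $x$ and the four pairs $\ba=\{a_1,a_2\}$, $\bb=\{b_1,b_2\}$, $\bc=\{c_1,c_2\}$, $\bd=\{d_1,d_2\}$. Juxtaposition denotes union. Let $Q_0$ have eight atoms of arity $4$, with distinct relation symbols and with the variable sets
\[
\ba\bc,\quad\ba\bd,\quad\bb\bc,\quad\bb\bd,\quad\bc\bd,\quad
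\{a_1,a_2,b_1,x\},\quad\{a_1,b_2,c_1,x\},\quad\{a_1,b_1,c_1,d_1\}.
\]
Any two of these edges share at most two variables. Call a database \emph{keyed} if, in the support of each relation, any three columns determine the fourth. Let $n$ be the size of the active domain. A keyed database has at most $8n^3$ tuples.

\begin{Thm}\label{keys}
On every keyed database, $Q_0$ has at most $n^{23/6}$ solutions. Every program that decides $Q_0$ on keyed databases has cost at least $(n/9)^4$ on some keyed database with $n$ elements, for infinitely many $n$.
\end{Thm}

\begin{proof}
For the first statement, we may assume that $n\ge2$ and that there is a solution. Let $h$ be the entropy function, to base $n$, of a uniformly random solution. Each variable has entropy at most $1$, and any three variables of an edge determine the fourth.

The set $\ba\bb$ determines, in turn, $x,c_1,c_2,d_1,d_2$. The set $\ba\bc\bd$ determines $b_1$ and then $b_2$. The set $\bb\bc\bd$ determines $a_1$ and then $a_2$. Hence
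\[
h(\ba\bb)=h(\ba\bc\bd)=h(\bb\bc\bd)=h(V).
\]
The inequality of Zhang and Yeung~\cite{ZY} states, in terms of mutual information, that
\[
2I(\bc;\bd)\le I(\ba;\bb)+I(\ba;\bc\bd)+3I(\bc;\bd\mid\ba)+I(\bc;\bd\mid\bb).
\]
Expanding it gives
\begin{align*}
h(\ba\bb)+4h(\ba\bc\bd)+h(\bb\bc\bd)\le{}&[h(\ba\bc)-h(\ba)]+2[h(\ba\bc)-h(\bc)]+2[h(\ba\bd)-h(\bd)]\\
&+h(\ba\bd)+3h(\bc\bd)+h(\bb\bc)+h(\bb\bd).
\end{align*}
By the keys, each bracket is at most $1$ and each edge has entropy at most $3$. Thus $6h(V)\le5+18$, which proves the first statement.

For the second, let $q$ be a power of $2$, and let every $G_v$ be the additive group of $\F_q$. Let $\cS$ consist of the eight edges and all sets with at most three elements. For $|S|\le3$, put $W_S=L_S=G_S$. For an edge $e$, let $W_e=I_e$ be the set of tuples with sum $0$. Let $L_e=J_e$ be the set of tuples with sum $1$ if $e=\bc\bd$, and with sum $0$ otherwise. Each of these sets projects onto $G_T$ for every $T\subsetneq e$, so this is a shift system.

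Both $\bI$ and $\bJ$ are keyed and have $n=9q$ elements. The all-zero assignment is a solution in $\bI$. There is no solution in $\bJ$, because adding the equations for $\ba\bc$, $\ba\bd$, and $\bc\bd$ gives $0=1$.

By Lemma~\ref{transfer}, the cost on $\bI$ is at least $q^{r(S)+r(T)-r(S\cap T)}$, where $r(U)=\min(|U|,3)$, for some $S,T\in\cS$ with $S\cup T\notin\cS$. If neither set is an edge, the exponent equals $|S\cup T|\ge4$. Otherwise, say that $S$ is an edge. Then $T\not\subseteq S$, and $|S\cap T|\le2$, whether or not $T$ is an edge. So $r(T)>r(S\cap T)$, and the exponent is again at least $4$.
\end{proof}

The exponent $4$ is attained by the plan that lists all values of $\ba\bb$ and then follows the keys. Note that the spaces $W_S$ in this proof are not the projections of any one space on $V$, since such a space would violate the first statement. A program with cheap joins cannot detect this.

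\section{Concluding Remarks}

Codd's Theorem holds over both sets and bags, but the cheapest plans are different. The dividing line is whether the semiring counts. When it does, monus and support suffice to reach the submodular width, and on many queries no amount of aggregation or recursion does better. Three questions remain.
\begin{itemize}
\item What is the exact exponent of an arbitrary core? The widths $\lw$ and $\uw$ differ in two respects: brambles versus tree decompositions, and linear versus entropic representations of small sets. Is there a query whose program exponent is smaller than its plan exponent over bags?
\item Theorem~\ref{keys} leaves open the question of~\cite{PANDA} for algorithms that inspect the representation of domain elements. Can any of our lower bounds be extended to programs that use an order?
\item Lemma~\ref{transfer} applies to any query that separates $\bI$ from $\bJ$. Which widths govern the cost of calculus queries with negation and universal quantification?
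\end{itemize}

\end{document}
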